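\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\Imin}{\ensuremath{\mathrm{I}^-}}
\newcommand{\Ipl}{\ensuremath{\mathrm{I}^+}}
\newcommand{\IImin}{\ensuremath{\mathrm{II}^-}}
\newcommand{\IIpl}{\ensuremath{\mathrm{II}^+}}
\newcommand{\III}{\ensuremath{\mathrm{III}}}
\DeclareMathOperator{\pos}{pos}

\newcommand{\crossL}[2]{\draw[shift={(#1,#2)}]
  (.3,0)--(-.3,.6) (-.3,0)--(-.08,.22) (.08,.38)--(.3,.6);}
\newcommand{\crossR}[2]{\draw[shift={(#1,#2)}]
  (-.3,0)--(.3,.6) (.3,0)--(.08,.22) (-.08,.38)--(-.3,.6);}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]

\title{A Short Proof of the Hardness of Unknotting}
\author{Claude}
\date{Autonomous unpublished manuscript}

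\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Mesmay, Rieck, Sedgwick and Tancer
that it is \NP-complete to decide whether $k$ Reidemeister moves suffice to
untangle a given unknot diagram. In our reduction, $k$ is the number of positive
crossings. With this budget every move has to remove a positive crossing, so
moves of type III and moves that create crossings need no analysis at all.
\end{abstract}

\section{Introduction}

\paragraph{Untangling with few Reidemeister moves.}
A knot diagram represents the unknot exactly when some sequence of Reidemeister
moves removes all of its crossings. Lackenby~\cite{Lac15} showed that
polynomially many moves are always enough. Finding the shortest such sequence is
another matter, as the main theorem of de Mesmay, Rieck, Sedgwick and Tancer
shows.

\begin{theorem}[\cite{dMRST21}]
\label{t:main}
The following problem is \NP-complete: the input is a diagram $D$ of the unknot
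and an integer $k$, and the question is whether $k$ or fewer Reidemeister moves
can turn $D$ into a diagram without crossings.
\end{theorem}

The difficult part of their proof is the lower bound on the number of moves.
They compare this number with half the number of crossings, and call twice the
difference the \emph{defect}. Their reduction allows one unit of defect per
variable, and this slack could a priori be spent on moves of any type. To
control it they use a discharging argument, a lemma on crossings that are `close
neighbors', and case analyses of the clause gadget and of a variable gadget with
17 crossings.

We compare the number of moves with the number $\pos(D)$ of \emph{positive}
crossings instead. No move removes two positive crossings, so $\pos(D)$ is also
a lower bound. It turns out that with this bound no slack is needed.

\begin{theorem}
\label{t:pos}
It is \NP-hard to decide whether a diagram $D$ of the unknot can be untangled
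with at most $\pos(D)$ Reidemeister moves.
\end{theorem}

An untangling with $\pos(D)$ moves only deletes crossings, so it can be followed
on the Gauss word of $D$. Moreover, it has to cancel every negative crossing
against a positive one. We use this to build a variable gadget with five
crossings, whose analysis takes one paragraph.

\paragraph{Related results.}
The outline of our reduction is that of~\cite{dMRST21}. From there we take the
idea of representing a literal by a doubled arc with a kink at its end, which is
retracted if the literal is true, while the kink cancels against a crossing at
the other end if the literal is false. The use of the Borromean pattern for
clauses and the term `twins' come from there as well. What is new is the choice
of the budget, the variable gadget adapted to it, and the resulting proof of the
lower bound. We use no lemma of~\cite{dMRST21}, and we do not treat the separate
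results of that paper on link invariants.

Koenig and Tsvietkova~\cite{KT21} proved that it is \NP-hard to count the
Reidemeister moves between two link diagrams. They encode clauses by commutators
in a free group, and our Lemma~\ref{l:braid} is in the same spirit.
Legrand-Duchesne, Rai and Tancer~\cite{LRT21} proved that untangling is
W[P]-complete when parameterized by the defect. Their reduction, the only other
one we know for unknot diagrams, builds on the lower bound tools
of~\cite{dMRST21}. Their result gives a polynomial algorithm for each fixed
defect, whereas Theorem~\ref{t:pos} gives hardness already at distance zero from
the bound $\pos(D)$. That bound itself is elementary: $\pos(D)$ is the average
of the number of crossings and the writhe, both classical sources of lower
bounds (see the introduction of~\cite{HN10}). The index of a crossing, used in
Lemma~\ref{l:index}, is also a standard notion; see, for example,~\cite{SY17}.

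\paragraph{Organization.}
Section~\ref{s:prelim} fixes the terminology, and Section~\ref{s:tight} collects
the properties of untanglings with $\pos(D)$ moves. The reduction and the proofs
of both theorems are in Section~\ref{s:reduction}.

\section{Preliminaries}
\label{s:prelim}

\paragraph{Diagrams and Reidemeister moves.}
A \emph{diagram} is an oriented closed curve in general position in the plane,
with over/under information at the crossings, considered up to isotopy. Each
crossing is positive or negative by the usual right-hand rule. A $\Imin$ move
removes the corner of a monogonal face. A $\IImin$ move removes the two corners
of a bigonal face; it is allowed when the same side of the bigon is on top at
both corners or, equivalently, when the corners have opposite signs. The inverse
moves are $\Ipl$ and $\IIpl$. A $\III$ move rearranges three crossings and keeps
their signs. An \emph{untangling} of $D$ is a sequence of moves that leads from
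$D$ to a diagram without crossings.

\paragraph{Braid words.}
We draw a word in the letters $\sigma_i^{\pm1}$ from bottom to top. The letters
$\sigma_i$ and $\sigma_i^{-1}$ exchange the strands in positions $i$ and $i+1$,
with the strand coming from the left on top for $\sigma_i$ and underneath for
$\sigma_i^{-1}$. Deleting some strands from the drawing gives a braid word on
the remaining strands. A word is \emph{freely trivial} if it can be reduced to
the empty word by repeatedly erasing factors $\sigma_i\sigma_i^{-1}$ and
$\sigma_i^{-1}\sigma_i$.

\paragraph{$3$-satisfiability.}
An instance of 3-SAT is a formula $\Phi=C_1\wedge\dots\wedge C_m$ in $n$
variables, where each clause $C_j$ is a disjunction of three distinct literals.
Deciding whether $\Phi$ is satisfiable is \NP-hard~\cite{GJ79}. We discard
repeated clauses, so no two clauses have the same set of literals.

\section{Tight untanglings}
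\label{s:tight}

We call an untangling of $D$ \emph{tight} if it has at most $\pos(D)$ moves.

\begin{obs}
\label{o:tight}
An untangling is tight if and only if each of its moves is a $\IImin$ move or a
$\Imin$ move that removes a positive crossing.
\end{obs}

\begin{proof}
These two kinds of moves decrease the number of positive crossings by exactly
one. No other move decreases it, and it has to drop from $\pos(D)$ to $0$.
\end{proof}

\paragraph{Twins and the Gauss word.}
Fix a tight untangling of $D$. Two crossings of $D$ are \emph{twins} if they are
removed by the same $\IImin$ move. Twins have opposite signs, and by
Observation~\ref{o:tight} every negative crossing has a twin.

The \emph{Gauss word} of $D$ is the cyclic word that lists the crossings in the
order in which the curve visits them; each crossing occurs twice. A move of a
tight untangling just deletes the removed crossings from this word. If a $\Imin$
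move removes $e$, then the two occurrences of $e$ are adjacent just before the
move. If a $\IImin$ move removes $e$, then just before the move each occurrence
of $e$ is adjacent to an occurrence of its twin.

\paragraph{The index of a crossing.}
The \emph{index} of a crossing is the average of the winding numbers of the
curve about the four corners at this crossing.

\begin{lemma}
\label{l:index}
In a tight untangling of $D$, twins have the same index in $D$.
\end{lemma}

\begin{proof}
A $\Imin$ or $\IImin$ move takes place in a disk that contains no surviving
crossing, and it does not change winding numbers outside this disk. So a
crossing keeps its index until it is removed. Now consider the bigon of a
$\IImin$ move. Let $t$ be the winding number inside it, and let $t+\delta$ and
$t+\varepsilon$ be the winding numbers across its two sides. Then at each of the
two crossings the four winding numbers are $t$, $t+\delta$, $t+\varepsilon$ and
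$t+\delta+\varepsilon$.
\end{proof}

\section{The reduction}
\label{s:reduction}

Given a 3-SAT instance $\Phi$, we assemble a disk in $\mathbb R^3$ from strips of
ribbon. The diagram $D(\Phi)$ will be the projection of its boundary.

\paragraph{The variable gadget.}
For a variable $x$, take a Y-shaped piece of ribbon, and label its left arm $x$
and its right arm $\neg x$. We give it five half-twists; see
Figure~\ref{f:gadgets}, left. Each of them creates one crossing of the boundary,
whose sign is determined by the direction of twisting. These \emph{twist
crossings} are:
\begin{itemize}
\item a positive crossing $r_x$ in the stem;
\item for $\ell\in\{x,\neg x\}$, a negative crossing $q_\ell$ at the bottom of
  the arm $\ell$, and a positive crossing $p_\ell$ near its top.
\end{itemize}
The part of the ribbon between $r_x$, $q_x$ and $q_{\neg x}$ is the
\emph{junction}. The part between $q_\ell$ and $p_\ell$ is the \emph{band}
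$\ell$, and the part beyond $p_\ell$ is its \emph{tip}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,scale=1.15,line join=round,line cap=round]
  \draw (-2.6,0)--(-.3,0) (.3,0)--(2.6,0);
  \draw[->] (2.6,0)--(1.6,0);
  \draw (-2.6,-.6)--(2.6,-.6);
  \node at (0,-.3) {\scriptsize $+1$};
  \crossL{0}{0}
  \draw (-.3,.6)--(-1.5,.8)--(-1.5,1.2) (.3,.6)--(1.5,.8)--(1.5,1.2)
        (-.9,1.2)--(.9,1.2);
  \node at (0,.9) {\scriptsize $-1$};
  \foreach \s in {-1.2,1.2}{
    \begin{scope}[shift={(\s,0)}]
      \crossR{0}{1.2}
      \draw (-.3,1.8)--(-.3,2.4) (.3,1.8)--(.3,2.4)
            (-.3,3.2)--(-.3,3.8) (.3,3.2)--(.3,3.8);
      \crossL{0}{3.8}
      \draw (.3,4.4) arc (0:180:.3);
      \node at (0,2.05) {\scriptsize $+1$};
      \node at (0,3.55) {\scriptsize $+1$};
      \node at (0,4.45) {\scriptsize $-1$};
    \end{scope}
  }
  \draw[thin,dashed] (-2.6,2.4) rectangle (2.6,3.2);
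  \node at (0,2.8) {\small the bands follow $\beta$};
  \node at (.6,.3) {$r_x$};
  \node at (-1.85,1.5) {$q_x$};
  \node at (1.9,1.5) {$q_{\neg x}$};
  \node at (-1.85,4.1) {$p_x$};
  \node at (1.9,4.1) {$p_{\neg x}$};
  \node[left] at (-2.7,-.3) {\small base};
  \node[left] at (-2.7,.9) {\small junction};
  \node[left] at (-2.7,2.8) {\small bands};
  \node[left] at (-2.7,4.5) {\small tips};
  \begin{scope}[shift={(5,.3)}]
    \foreach \y in {0,1.2,2.4}{
      \begin{scope}[shift={(0,\y)}]
        \crossR{.3}{0}
        \crossL{.9}{.6}
        \draw (1.2,0)--(1.2,.6) (0,.6)--(0,1.2);
      \end{scope}
    }
    \node[anchor=base] at (0,-.4) {$a$};
    \node[anchor=base] at (.6,-.4) {$b$};
    \node[anchor=base] at (1.2,-.4) {$c$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the gadget for a variable $x$ within $D(\Phi)$, with the nonzero
winding numbers. Right: the clause gadget $B$.}
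\label{f:gadgets}
\end{center}
\end{figure}

\paragraph{The clause gadget.}
This is the braid word $B=(\sigma_1\sigma_2^{-1})^3$, whose closure is the
Borromean rings; see Figure~\ref{f:gadgets}, right. Let $a,b,c$ be the strands
starting in positions $1,2,3$. Each of them ends in its starting position.
Writing $a/b$ when $a$ passes over $b$, the crossings from bottom to top are
\begin{equation}
\label{e:B}
a/b,\quad c/a,\quad b/c,\quad a/b,\quad c/a,\quad b/c.
\end{equation}
Any two strands cross twice, with the same one on top. Hence $B$ becomes freely
trivial as soon as one of its three strands is deleted.

\paragraph{The braid of the formula.}
Take $2n$ strands labelled $x_1,\neg x_1,\dots,x_n,\neg x_n$ from left to right.
For a clause $C_j=(a\vee b\vee c)$, let $\gamma_j$ be a braid word of length at
most $6n$ that moves the strand $a$ to position $1$, then $b$ to position $2$,
and then $c$ to position $3$. We set
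\[
\beta_j=\gamma_jB\gamma_j^{-1}\qquad\text{and}\qquad
\beta=\beta_1\beta_2\cdots\beta_m .
\]
Each block $\beta_j$ returns every strand to its starting position.

\begin{lemma}
\label{l:braid}
The word $\beta$ has the following properties.
\begin{enumerate}[(i)]
\item If a set of literals meets every clause, then deleting its strands makes
  $\beta$ freely trivial.
\item Let $(a\vee b\vee c)$ be a clause. Walk up the strand $a$, and write the
  letter $b$ or $c$ at each crossing with the strand $b$ or $c$, respectively.
  The resulting word is nontrivial in the group
  $G=\langle b,c\mid b^2=c^2=1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting strands turns $\beta_j$ into a word $\gamma'B'(\gamma')^{-1}$, where
$\gamma'$ and $B'$ are what remains of $\gamma_j$ and $B$. If a literal of $C_j$
is deleted, then $B'$ is freely trivial, and so is this word. This proves~(i).

For~(ii), delete all strands except $a$, $b$ and $c$. Every other clause loses a
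literal, so its block becomes freely trivial. Such a block contributes the
identity of $G$, because erasing a factor $\sigma_i^{\pm1}\sigma_i^{\mp1}$ erases
$bb$, $cc$ or nothing from our word. By~\eqref{e:B}, the block of
$(a\vee b\vee c)$ contributes a conjugate of $bcbc$. Finally, $bcbc\neq1$ in
$G$, as one sees by sending $b$ and $c$ to the transpositions $(1\,2)$ and
$(2\,3)$.
\end{proof}

\paragraph{The final diagram.}
Attach the stems of the $n$ variable gadgets, in order, to the top side of a
rectangle, the \emph{base}. Draw $\beta$ above all the crossings $q_\ell$ and
below all the crossings $p_\ell$. Let each band $\ell$ run as a thin flat strip
along the strand $\ell$, passing over and under the other bands as $\beta$
prescribes. The result is an embedded disk, so the projection $D(\Phi)$ of its
boundary is a diagram of the unknot. Besides the $5n$ twist crossings, it has
four \emph{braid crossings} for each letter of $\beta$. Thus it has $O(nm)$
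crossings, and it can be constructed in polynomial time.

\begin{theorem}
\label{t:reduction}
The diagram $D(\Phi)$ has a tight untangling if and only if $\Phi$ is
satisfiable.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:pos} from
Theorem~\ref{t:reduction}]
The map $\Phi\mapsto D(\Phi)$ proves Theorem~\ref{t:pos}, and taking
$k=\pos(D(\Phi))$ gives the hardness in Theorem~\ref{t:main}. Membership in \NP\
follows, as in~\cite{dMRST21}, from Lackenby's theorem~\cite{Lac15} that every
unknot diagram with $N$ crossings has an untangling with at most $(236N)^{11}$
moves. Indeed, an untangling with at most $\min\{k,(236N)^{11}\}$ moves is a
certificate that can be checked in polynomial time.
\end{proof}

It remains to prove the two implications of Theorem~\ref{t:reduction}.

\subsection{Satisfiable implies tight}

Fix a satisfying assignment. We untangle $D(\Phi)$ in three steps.

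\medskip
Step I (true literals): For each true literal $\ell$ in turn, remove the
positive crossing $p_\ell$ by a $\Imin$ move. The band $\ell$ now has a free
end, which we pull back along the band until it lies just below the braid.
Wherever the band meets another band, it lies entirely over or entirely under
it, so the free end gets past it by two $\IImin$ moves.

\medskip
Step II (the braid): The bands of the false literals now follow the word
obtained from $\beta$ by deleting the true literals. This word is freely trivial
by Lemma~\ref{l:braid}(i). A factor $\sigma_i^{\pm1}\sigma_i^{\mp1}$ corresponds
to two bands crossing twice in succession with the same band on top, and four
$\IImin$ moves pull them apart. Repeating this, we remove all remaining braid
crossings.

\medskip
Step III (the variable gadgets): Let $x$ be a variable, with false literal
$\ell$ and true literal $\neg\ell$. The band $\ell$ is now a bigonal face whose
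corners $p_\ell$ and $q_\ell$ have opposite signs, and we remove them by a
$\IImin$ move. The junction then becomes a bigonal face with corners $r_x$ and
$q_{\neg\ell}$. These also have opposite signs, and another $\IImin$ move removes
them.

\medskip
No crossing is left, and the untangling is tight by Observation~\ref{o:tight}.

\subsection{Tight implies satisfiable}

Orient $D(\Phi)$ counterclockwise around the base. We first read off the indices
and the Gauss word from the construction.

The sense of rotation is reversed at every half-twist. So the curve runs
counterclockwise around the base and the bands, and clockwise around the
junctions and the tips. The winding number about a point is the number of these
pieces that cover it, counted with the corresponding signs, and only bands
overlap. The four winding numbers are therefore $1,0,-1,0$ at a twist crossing
and $0,1,2,1$ at a braid crossing. Thus \emph{twist crossings have index $0$ and
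braid crossings have index $1$}.

The Gauss word is a concatenation of the words
\begin{equation}
\label{e:gauss}
r_x\,W_x\,W_{\neg x}\,r_x,\qquad\text{where}\quad
W_\ell=q_\ell\,A_\ell\,p_\ell\,p_\ell\,A'_\ell\,q_\ell,
\end{equation}
one for each variable $x$. Here $A_\ell$ lists the braid crossings on the way up
the right side of the band $\ell$, and $A'_\ell$ lists those on the way down its
left side. No band crosses itself, so no letter occurs twice in $A_\ell$.

Now fix a tight untangling of $D(\Phi)$.

\begin{claim}
\label{c:variable}
For every variable $x$ there is $\ell\in\{x,\neg x\}$ such that $p_\ell$ and
$q_\ell$ are twins.
\end{claim}

\begin{proof}
The crossings $q_x$ and $q_{\neg x}$ are both negative, so they are removed by
two different $\IImin$ moves. Let $q_\ell$ be the one removed first.
By~\eqref{e:gauss}, one occurrence of $q_\ell$ is adjacent to $q_{\neg\ell}$, and
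this is still so just before $q_\ell$ is removed. The twin of $q_\ell$ must then
be the neighbor of this occurrence on the other side, which is a letter of
$W_\ell$. By Lemma~\ref{l:index} the twin is a twist crossing, and the only
twist crossing in $W_\ell$ other than $q_\ell$ is $p_\ell$.
\end{proof}

\begin{claim}
\label{c:band}
Suppose that $p_\ell$ and $q_\ell$ are twins. Then every crossing $e$ in $A_\ell$
has a twin in $A_\ell$, and just before their removal the two are adjacent in
what remains of $A_\ell$.
\end{claim}

\begin{proof}
The first occurrence of $p_\ell$ in $W_\ell$ is followed by $p_\ell$, so it is
not adjacent to $q_\ell$ until all of $A_\ell$ is gone. Hence $p_\ell$ and
$q_\ell$ are removed later than $e$. Just before $e$ is removed, each neighbor of
its occurrence in $A_\ell$ is therefore $p_\ell$, $q_\ell$ or another letter of
$A_\ell$. None of these is $e$, so the move is a $\IImin$ move. The twin of $e$
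is one of the two neighbors, and it is neither $p_\ell$ nor $q_\ell$.
\end{proof}

For each variable, choose a literal $\ell$ as in Claim~\ref{c:variable}, and make
$\ell$ false and $\neg\ell$ true. We show that this assignment satisfies $\Phi$.

Suppose that all three literals of a clause $(a\vee b\vee c)$ are false. At each
stage of the untangling, form a word $w$ by reading what remains of $A_a$,
writing $b$ for each crossing that also lies in $A_b$ and $c$ for each crossing
that also lies in $A_c$. The right sides of the bands form a copy of the drawing
of $\beta$. So at the start $w$ is the word of Lemma~\ref{l:braid}(ii), and
$w\neq1$ in $G$.

Consider a move that removes a crossing lying in both $A_a$ and $A_b$. By
Claim~\ref{c:band}, applied to $a$ and to $b$, this crossing has a twin that also
lies in both $A_a$ and $A_b$, and the two are adjacent in what remains of $A_a$.
So the move erases a factor $bb$ from $w$. In the same way, a move that removes
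a crossing lying in both $A_a$ and $A_c$ erases a factor $cc$. All other moves
leave $w$ unchanged. Hence the value of $w$ in $G$ never changes. But at the end
$w$ is empty, a contradiction. This completes the proof of
Theorem~\ref{t:reduction}.\qed

\end{document}
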